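\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}
\title{Elliptic Boundary Conditions without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baum and Douglas conjectured that a first-order elliptic differential operator $D$ on a compact oriented manifold with boundary has a Fredholm pseudo-differential boundary condition exactly when $\p[D]=0$ in $K$-homology. Gong proved this outside dimensions $4,5,6,7$. We prove it in dimensions $4$, $5$ and $7$, and show that in odd dimensions an elliptic boundary condition always exists. In dimension $6$ we prove it for spin manifolds with connected boundary. If boundary operators of type $(\frac12,\frac12)$ are admitted, we prove it without any exception.
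\end{abstract}
\maketitle

Throughout, $M$ is a compact oriented Riemannian manifold of dimension $n\ge2$, with boundary $N$ and inward unit conormal $\nu$. The operator $D:C^\infty(E_0)\to C^\infty(E_1)$ is a first-order elliptic differential operator between complex bundles, with principal symbol $p$. We write $\gamma$ for restriction to $N$, $\pi:S\to N$ for the unit cosphere bundle of $N$, and $K$ for complex $K^0$. The fibre of $V_+\subset\pi^*E_0$ at $\xi\in S$ is the sum of the generalized eigenspaces of $ip(\nu)^{-1}p(\xi)$ whose eigenvalues have positive real part.

Atiyah and Bott \cite{AB1} found a $K$-theoretic obstruction to elliptic boundary conditions. Baum, Douglas and Taylor \cite{BDT} attached to $D$ a class $[D]\in K_0(M,N)$ and computed its boundary $\p[D]\in K_1(N)$. The following conjecture comes from \cite{BD}; we use the formulation of Gong \cite{G}.

\begin{conj}
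The class $\p[D]$ vanishes if and only if, for some bundle $E_2$ on $N$ and some pseudo-differential operator $B$ of order zero from $E_0|_N$ to $E_2$, the map
\begin{equation}\label{bvp}
(D,B\gamma):H^1(M,E_0)\longrightarrow H^0(M,E_1)\oplus H^{1/2}(N,E_2)
\end{equation}
is Fredholm.
\end{conj}

\begin{rem}
Pseudo-differential operators are classical unless another class is named. We call $B$ an \emph{elliptic boundary condition} if its principal symbol maps $V_+$ isomorphically onto $\pi^*E_2$. In that case \eqref{bvp} is Fredholm \cite[\S20.1]{H}. Thus an elliptic boundary condition exists precisely when $V_+$ is isomorphic to a pull-back from $N$.
\end{rem}

\begin{rem}\label{crit}
By \cite[\S4]{BDT}, $\p[D]$ is the class of the Toeplitz extension defined by the Calder\'on projector. It is Poincar\'e dual to the image of $[V_+]$ in $K^1(T^*N)$. Hence $\p[D]=0$ if and only if $[V_+]\in\pi^*K(N)$; this is \cite[Lemma 1]{G}. The problem is therefore to turn a stable isomorphism of bundles into an isomorphism.
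\end{rem}

Gong \cite{G} proved that $\p[D]=0$ is necessary. He proved that it is sufficient for $n\ne4,5,6,7$, where the rank of $V_+$ is forced into the stable range. In the four remaining dimensions he had to add a second operator to $D$. The cycles of \cite{BDT} have since been extended to higher order and to noncompact manifolds \cite{F,EL}, but I know of no later progress on these four dimensions. We prove the following.

\begin{thm}\label{A}
If $n\ne6$, then $D$ has an elliptic boundary condition if and only if $\p[D]=0$. If $n$ is odd, then every $D$ has one.
\end{thm}

\begin{thm}\label{B}
Let $n=6$ and $\p[D]=0$. Then $D$ has an elliptic boundary condition if $E_0$ does not have rank $8$, and also, in any rank, if $M$ is spin and $N$ is connected.
\end{thm}

\begin{thm}\label{Cc}
The conjecture holds for every $M$ and $D$ if $B$ is allowed to have its symbol in H\"ormander's class $S^0_{1/2,1/2}$.
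\end{thm}

The question for classical $B$ is left open only when $n=6$, $E_0$ has rank $8$, and $M$ is not spin or $N$ is disconnected.

The idea behind Theorems \ref{A} and \ref{B} is that, because $p$ is linear, $V_+$ extends from $S$ to the bundle of all oriented $2$-planes in $T^*M$. The existence of this extension restricts the unstable invariants of $V_+$. The splitting that we use on each plane is that of Atiyah and Bott for linear clutching functions \cite{AB2}; Prokhorova \cite{P} uses it for operators on surfaces. The stable information comes from a theorem of Karoubi \cite{K}. For earlier uses of the parity of symbols, including divisibility of ranks, see Savin and Sternin \cite{SS} and the work of Gilkey cited there.

We need four lemmas. The first two describe the extension, and the last two compare stably isomorphic bundles.

Let $T$ be an oriented Euclidean bundle of rank $n\ge3$ over a compact connected manifold $X$. Let $p:T\to\Hom(E_0,E_1)$ be linear, with $p(\xi)$ invertible for $\xi\ne0$. Let $Q\to X$ be the bundle of oriented $2$-planes in $T$; its fibre is the complex quadric $Q_{n-2}$. We regard the tautological plane bundle $\Lambda$ as a complex line bundle and put $h=c_1(\Lambda)$.

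For a plane $\langle e_1,e_2\rangle$, given by an oriented basis, $A=p(e_1)^{-1}p(e_2)$ has no real eigenvalue. Let $V_p$ and $V_p'$ be its spectral subspaces for the upper and lower half-planes. A change of oriented basis applies to $A$ a M\"obius map preserving both half-planes. So $V=V_p$ and $V_p'$ are bundles on $Q$. For $T=T^*M|_N$ we have
\[
V_+=\iota^*V,\qquad\text{where }\iota:S\to Q,\quad\iota(\xi)=\langle\xi,\nu\rangle .
\]
A \emph{Clifford symbol} is the multiplication $c:T\to\Hom(\mathcal E^0,\mathcal E^1)$ of a bundle of graded complex Clifford modules.

\begin{lem}\label{stable}
There are Clifford symbols $c',c''$ with $[V_p]=[V_{c'}]-[V_{c''}]$ in $K(Q)$.
\end{lem}

\begin{proof}
Let $\Z/2$ act by $-1$ on $T$ and $E_1$, and trivially on $E_0$. Then $p$ defines a compactly supported class $[p]\in K_{\Z/2}(T)$. Karoubi's Thom isomorphism identifies this group, by $\mathcal E\mapsto[c]$, with the Grothendieck group of graded Clifford module bundles \cite[Theorem 1.3 and the proof of Theorem 3.2]{K}. It is therefore enough to recover $[V_p]$ from $[p]$ by a homomorphism.

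Pull $[p]$ back along $\Lambda\to T$. By the equivariant Thom isomorphism, $K_{\Z/2}(\Lambda)$ is free over $K(Q)$ on the classes $\theta,\bar\theta$ of the symbols $z:\C\to\Lambda$ and $\bar z:\C\to\bar\Lambda$. In an oriented orthonormal basis,
\[
p(z)=\tfrac12\,p(e_1)\bigl(z(1-iA)+\bar z(1+iA)\bigr).
\]
On $V_p$ the operator $(1-iA)^{-1}(1+iA)$ has spectral radius less than $1$. So there the antilinear part of $p$ can be scaled to zero through invertible symbols. On $V_p'$ the same holds for the linear part. The pull-back of $[p]$ is thus $[V_p]\theta+[V_p']\bar\theta$, and we take the coefficient of $\theta$.
\end{proof}

The fibres of $\mathcal E^0$ are sums of spin representations if $n$ is odd, and of half-spin representations if $n$ is even. Subtracting the multiplicities of $c''$ from those of $c'$ gives an integer $w$, or two integers $w_\pm$. Each multiplicity annihilates the obstruction in $H^3(X;\Z)$ to a spin$^c$ structure on $T$, as one sees from the determinants of the local multiplicity bundles. So $T$ is spin$^c$ if $w=1$ or $w_+=1$.

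Given a spin$^c$ structure, let $\Sigma\subset\Delta$, or $\Sigma_\pm\subset\Delta^\pm$, be the bundles $V_c$ of the spinor modules. Lemma \ref{stable} becomes
\begin{equation}\label{W}
[V]=\Sigma W\quad(n\text{ odd}),\qquad [V]=\Sigma_+W_++\Sigma_-W_-\quad(n\text{ even}),
\end{equation}
with $W,W_\pm\in K(X)$ of ranks $w,w_\pm$. We write a class $W$ of rank one as $L(1+\epsilon)$, with $L=\det W$, and put $u=c_2(\epsilon)$, $v=c_3(\epsilon)$. Subscripts $\pm$ have the obvious meaning.

\begin{lem}\label{chern}
Suppose that $\dim X\le6$ and that $W$, or each of $W_\pm$, has rank one.

{\rm(i)} If $n=5$, then $2u=0$.

{\rm(ii)} If $n=6$, then $4(u_++u_-)=0$.

{\rm(iii)} If $n=7$, then $8u=0$ and $v$ is torsion.
\end{lem}

\begin{proof}
For a class $G$ of rank $r$ put $C_t(G)=\sum c_k(G)t^{r-k}$. If $G$ is a bundle with Chern roots $x_i$, then, since $u^2=uv=v^2=0$,
\begin{equation}\label{Ct}
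C_t(G\epsilon)=1+u\sum_i(t+x_i)^{-2}+v\sum_i(t+x_i)^{-3}.
\end{equation}
Translating $t$ does not change the leading term among the negative powers of a Laurent series in $t^{-1}$. So we may translate all roots when computing such a term.

Up to a common translation, the rational Chern roots of $\Sigma$ are $\pm a$ for $n=5$ and $\pm a,\pm b$ for $n=7$. For $n=6$ those of $\Sigma_+$ are $\pm a$ and those of $\Sigma_-$ are $\pm b$. Here the Pontryagin roots of $\Lambda^\perp$ are $4a^2$ for $n=5$, and $(a\pm b)^2$ otherwise. On a fibre of $Q$ the translation is $\pm h/2$, the total Pontryagin class of $\Lambda^\perp$ is $(1+h^2)^{-1}$, and $\int h^{n-2}=2$. So on a fibre
\[
4a^2=-h^2\quad(n=5),\qquad 2(a^2+b^2)=-h^2,\quad(a^2-b^2)^2=h^4\quad(n=6,7).
\]
For $n=6$ the Euler class of $\Lambda^\perp$, suitably oriented, is $e=a^2-b^2$. On a fibre $eh=0$, and hence
\begin{equation}\label{ea}
\int_{Q_4}ea^2=1,\qquad\int_{Q_4}eb^2=-1 .
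\end{equation}
We now use the vanishing of the Chern classes of $V$ above its rank.

(i) On a fibre, the coefficient of $u$ in $C_t(V)$ is $2(t^2+a^2)/(t^2-a^2)=2+4a^2t^{-2}+\cdots$. Integrating $hc_4(V)=0$ over the fibres gives $2u=0$.

(ii) The coefficient of $u_+$ is $2(t^2-b^2)(t^2+a^2)/(t^2-a^2)$, whose first negative term is $4a^2(a^2-b^2)t^{-2}$. For $u_-$ exchange $a$ and $b$. Integrate $c_6(V)=0$ over the fibres and use \eqref{ea}.

(iii) Adding the two terms in (ii), the coefficient of $u$ has first negative term $4h^4t^{-2}$. So $hc_6(V)=0$ gives $8u=0$. The coefficient of $v$ is $4t+8(a^2+b^2)t^{-1}+\cdots$. So $h^3c_5(V)=0$ gives $8v=0$ in rational cohomology.
\end{proof}

We use the following standard facts. On a complex of dimension at most $2r$, stably isomorphic bundles of rank $r$ are isomorphic. A class of rank $r$ is represented by a bundle if the dimension is at most $2r+1$, or if it is $2r+2$ and $c_{r+1}=0$. The generator of $\widetilde K(S^{2r+2})$ has $c_{r+1}=\pm r!$.

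A stable isomorphism between bundles $G,G'$ of rank $r$ on $Y$ gives a map $Y\times(I,\p I)\to(BU,BU(r))$. The pull-back of $c_{r+1}\in H^{2r+2}(BU,BU(r))$ is its \emph{difference class} $d\in H^{2r+1}(Y;\Z)$.

\begin{lem}\label{diff}
{\rm(i)} If $Y$ is a closed connected oriented $(2r+1)$-manifold and $r!$ divides $d[Y]$, then $G\cong G'$.

{\rm(ii)} If $r=2$, then $Sq^2d=c_1(G)d$ modulo $2$, for any $Y$.
\end{lem}

\begin{proof}
In (i), $d$ is the only obstruction to compressing the map into $BU(r)$. A stable automorphism supported in a ball changes $d[Y]$ by any prescribed multiple of $r!$. Part (ii) is the Wu formula $Sq^2c_3=c_1c_3$. It holds in $H^*(BU,BU(2);\Z/2)$, which injects into $H^*(BU;\Z/2)$.
\end{proof}

If $G'\oplus\C\cong G\oplus\C$, then $G'$ is isomorphic to the orthogonal complement $G_s$ of a unit section $s$ of $G\oplus\C$. The section $s_0=(0,1)$ gives $G$. When $Y$ is a manifold and $s$ is transverse to $-s_0$, the submanifold $Z(s)=\{s=-s_0\}$ has its normal bundle identified with $G\oplus\R$. We call it \emph{$G$-framed}. By the Pontryagin--Thom construction its bordism class determines $s$ up to homotopy.

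We apply this when $Z(s)$ is a surface and $\dim Y\ge7$. By general position, a bordism may then be any map $g$ of a $3$-manifold $Z'$ to $Y$ with a stable isomorphism of $TZ'\oplus g^*G$ and $g^*TY$. For the same reason, null-bordant components of $Z(s)$ may be discarded. We write $\eta$ for the stable Hopf class, represented by the circle with its Lie framing.

\begin{lem}\label{bord}
{\rm(i)} Let $q:Y\to P$ be the map from the sphere bundle to the projective bundle of a complex vector bundle of rank at least $2$. Let $G$ be a bundle on $P$ such that $w_2(TP)+w_2(G)$ is nonzero on a projective line in a fibre. Then, for every $G$-framed circle $C\subset P$, the $q^*G$-framed torus $q^{-1}(C)$ is null-bordant.

{\rm(ii)} Let $G$ be a bundle on a connected manifold $Y$, with $w_2(TY)+w_2(G)$ nonzero on some closed oriented surface mapped to $Y$. Then a $G$-framed surface that lies in a ball and represents $\eta^2$ is null-bordant.
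\end{lem}

\begin{proof}
(i) Choose orthonormal sections $e_1,e_2$ along $C$, with $e_1$ spanning the tautological line. The map $(x,z)\mapsto ze_1(x)+\sqrt{1-|z|^2}\,e_2(x)$ from $C\times D^2$ to $Y$ bounds the torus. Each disc covers a projective line once. Since $TY=q^*TP\oplus\R$, the obstruction to extending the structure over one disc is
\[
1+\langle w_2(TP)+w_2(G),[\CP^1]\rangle=0\quad\text{in }\pi_1(SO).
\]
Here the term $1$ comes from the Lie framing of the fibre of $q$. The remaining obstruction lies in $\pi_2(SO)=0$.

(ii) Remove a disc from the surface, which we may take connected. What remains carries a $G$-framing. Its boundary circle lies in a ball and represents $\eta$, since otherwise the framing would extend over the disc. Now take the product with the Lie-framed circle.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{A}]
We may assume $n\ge3$ by \cite{G}, and we work over one component of $N$, with $T=T^*N\oplus\R\nu$.

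If $n$ is odd, the chirality operator of $T^*N$ acts on $\mathcal E^0$ and anticommutes with $c(\xi)c(\nu)$. Projection onto either of its eigenbundles therefore identifies $\iota^*V_c$ with a pull-back. By Lemma \ref{stable} and Remark \ref{crit}, $\p[D]=0$ for every $D$. In the spin$^c$ case this argument gives
\begin{equation}\label{odd}
\iota^*\Sigma\cong\pi^*\Delta_N^+,
\end{equation}
where $\Delta_N^+$ is the positive spinor bundle of $N$.

If $n$ is even, $c(\nu)$ carries $\iota^*\Sigma_-$ onto a complement of $\iota^*\Sigma_+$, so that
\begin{equation}\label{even}
\iota^*(\Sigma_+\oplus\Sigma_-)\cong\pi^*\Delta^+ .
\end{equation}
On a fibre of $S$ the reduced class of $\iota^*\Sigma_+$ is the Bott generator. Hence $\p[D]=0$ forces $w_+=w_-$, and we call this integer $w$. In the spin$^c$ case $K(S)$ is free over $K(N)$ on $1$ and $\iota^*\Sigma_+$, so
\begin{equation}\label{WW}
\p[D]=0\iff W_+=W_-\text{ in }K(N).
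\end{equation}

By \cite{G}, it remains to show that $V_+$ is a pull-back when $\p[D]=0$ and $n=4,5,7$. The next reduction applies to $n=6$ as well. The rank of $V_+$ is $r=2^{\lfloor n/2\rfloor-1}w$, and $V_+$ is stably isomorphic to $\pi^*E_2$ for some bundle $E_2$ of rank $r$. If $w\ge2$, then $2r\ge2n-3=\dim S$, and $V_+\cong\pi^*E_2$ as in \cite{G}. So assume $w=1$. Then $N$ is spin$^c$ and \eqref{W} applies.

For odd $n$ we twist the spin$^c$ structure to make $L$ trivial. Where $T^*N$ has an orthogonal complex structure $J$, its complex lines form a subbundle $P\subset Q$. The map
\[
q:S\to P,\qquad q(\xi)=\langle\xi,J\xi\rangle,
\]
is homotopic in $Q$ to $\iota$ through $\langle\xi,J\xi+t\nu\rangle$, $0\le t\le\infty$. On a projective line in a fibre, the vertical tangent bundle of $P$ and the bundle $\Sigma$ have degrees $2$ and $\pm1$ if $n=5$, and $3$ and $\pm2$ if $n=7$. So Lemma \ref{bord}(i) applies to any bundle stably isomorphic to $V|_P$.

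\smallskip
\emph{The case $n=4$.} Since $N$ is parallelizable, $Q=N\times S^2\times S^2$. We may take $\Sigma_\pm$ to be the Hopf bundles of the two spheres, with Chern classes $x_\pm$. By \eqref{WW}, and because $\dim N=3$, both $W_\pm$ are the class of one line bundle $L$. Thus $V$ is stably isomorphic to $G=(\Sigma_+\oplus\Sigma_-)\otimes L$ on all of $Q$. Write the difference class as
\[
d=o\,(m_+x_++m_-x_-)+z\,x_+x_-,
\]
where $o$ generates $H^3(N;\Z)$ and $z\in H^1(N;\Z)$.

The closed $7$-manifold $Q$ is spin, so $Sq^2d=0$. Since $c_1(G)\equiv x_++x_-$ modulo $2$, Lemma \ref{diff}(ii) shows that $m_++m_-$ is even. Hence $(\iota^*d)[S]=\pm(m_+-m_-)$ is even. By Lemma \ref{diff}(i), $V_+\cong\iota^*G$, which is a pull-back by \eqref{even}.

\smallskip
\emph{The case $n=5$.} Since $H^4(N;\Z)=\Z$, Lemma \ref{chern} gives $u=0$. So $\epsilon=0$, and $V$ is stably isomorphic to $\Sigma$. Put $E=\Delta_N^+$. If $\chi$ and $\sigma$ are the Euler characteristic and signature of $N$, then
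\begin{equation}\label{k}
k:=c_2(E)[N]=\tfrac14\bigl(c_1(E)^2[N]-2\chi-3\sigma\bigr).
\end{equation}

Let $U\subset N$ be a closed ball and $N_0$ the closure of its complement. A unit section of $E$ over $N_0$ defines $J$ there. Identify the fibres of $T^*U$ with the quaternions so that, for $x\in\p U$, $J_x$ is left multiplication by a unit imaginary quaternion $\mu(x)$. The map $\mu:\p U\to S^2$ has Hopf invariant $\pm k$. Extend it to $\mu:U\to D^3$. The map
\[
\psi:D^3\times S^3\to Q_3,\qquad\psi(m,\xi)=\langle\xi,\,m\xi+(1-|m|^2)\nu\rangle,
\]
sends the interior diffeomorphically onto the set of planes not contained in $T^*_xN$. Define $j:S\to Q$ by $q$ over $N_0$ and by $\psi(\mu(x),\xi)$ over $U$. Adding $t\nu$ as before shows that $j\simeq\iota$.

The image of $j$ lies in $P\cup(U\times Q_3)$, which has the homotopy type of a $6$-complex. On this space $V\oplus\C\cong\Sigma\oplus\C$, so $V\cong\Sigma_s$ for some $s$. Choose small open balls $O_1\subset D^3$ and $O_2\subset S^3$. The complement of $\psi(O_1\times O_2)$ in $Q_3$ has the homotopy type of a $4$-complex. We can therefore arrange that, over $U$, the section $s$ is independent of $x$ and equals $s_0$ on this complement. On $\psi(O_1\times O_2)$ it is then given by some $\alpha\in\pi_6(S^5)=\{0,\eta\}$.

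Now $s=s_0$ on $\p P$, so $Z(s|_P)$ is a union of circles. By Lemma \ref{bord}(i), their preimages may be discarded from $Z(j^*s)$. What remains lies in the ball $U\times O_2$. It represents the composite of $\alpha$ with the threefold suspension of $\mu:U/\p U\to D^3/S^2$, which is $0$ or $k\eta^2$. If this class is zero, \eqref{odd} finishes the proof. So assume that $k$ is odd and that $V_+$ is obtained from $\pi^*E$ by the modification $\eta^2$ in a ball.

Suppose first that the intersection form of $N$ is odd. Then $w_2(E)=w_2(N)$ is nonzero on an oriented surface, and this surface lifts to $S$. Also $w_2(TS)=0$, since $TS\oplus\R\cong\pi^*(TN\oplus TN)$. Lemma \ref{bord}(ii) gives $V_+\cong\pi^*E$.

Suppose next that the form is even. Then $c_1(E)^2[N]\equiv\sigma\equiv0\pmod8$, so \eqref{k} gives $\chi\equiv2\pmod4$. For $\phi:\p U\times S^3\to SU(2)$, let $E_\phi$ be obtained by cutting $\pi^*E$ along $S|_{\p U}$ and regluing by $\phi$, from the outer side to the inner. The group $\pi_6(SU(2))=\Z/12$ is generated by the class $\omega$ of the commutator map \cite{Bo}. Its image in $[\p U\times S^3,SU(2)]$ is central, being represented by maps supported in a small disc. As $\eta^2$ has order two, $V_+$ is isomorphic to $\pi^*E$ or to $E_{6\omega}$.

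Choose a unit covector field $\zeta$ on $N_0$. Then $f=c(\zeta)^{-1}c(\xi)$ is an automorphism of $\pi^*E$ over $S|_{N_0}$. On $\p U\times S^3$ it has the form $g(x)\xi$, where $S^3=SU(2)$ and $g$ has degree $\pm\chi$. Since $f$ extends over the outer side and $\xi$ over the inner, $E_{\phi f}\cong E_\phi\cong E_{\xi\phi}$. The commutator $[g,\xi]$ is the central element $\pm\chi\omega$. So up to homotopy
\[
f^2=g\xi g\xi=\xi^2g^2[g,\xi]^3,\qquad[g,\xi]^3=\pm3\chi\omega=6\omega .
\]
It follows that $E_{6\omega}\cong E_{(6\omega)f^2}\cong E_{\xi^2g^2}\cong E_{g^2}$. The last bundle is a pull-back, because $g$ depends only on $x$.

\smallskip
\emph{The case $n=7$.} The rank $4$ bundle $\Delta_N^+$ has a unit section, which defines $J$ on all of $N$. Let $\widehat P$ be the projective bundle of $T^*N\oplus\C$. It is obtained by attaching the disc bundle of $T^*N$ to $P$ along $q$.

It suffices to find a bundle $G$ of rank $4$ on $\widehat P$ such that $G|_P$ is stably isomorphic to $V|_P$. Indeed, $\dim P=10$, so then $V|_P\cong G_s$ with $Z(s)$ a union of circles. Lemma \ref{bord}(i) gives $V_+\cong q^*V\cong q^*G$. The last bundle extends over the disc bundle and so is a pull-back.

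By \eqref{odd}, $\Sigma|_P$ extends to a bundle $\widehat\Sigma$ on $\widehat P$. This construction is equivariant for the structure group $U(3)\times U(1)$ of $J$ and the spin$^c$ structure. Let $\Sigma_0$ be the restriction of $\widehat\Sigma$ to a fibre $\CP^3$; its first Chern class is even. We shall modify $\widehat\Sigma$ to account for $\epsilon$.

By Lemma \ref{chern}, $8u=0$, and $v=0$ because $H^6(N;\Z)=\Z$. Let $F\subset N$ be a connected oriented surface dual to $u$. As $[F]$ is torsion, every class in $H^2(N;\Z)$ vanishes on $F$. So the principal $U(3)\times U(1)$-bundle is trivial over $F$, and so is the normal bundle of $F$. Thus $F$ has a neighborhood $F\times D^4$ over which $(\widehat P,\widehat\Sigma)$ is a product with fibre $(\CP^3,\Sigma_0)$.

Let $\beta\in\widetilde K(S^4)$ have $c_2=1$, and let $\epsilon'$ be its pull-back under the collapse $N\to D^4/\p D^4$. Then $9\epsilon'$ and $\epsilon$ have the same Chern classes $0,u,0$. A class of rank zero on $N$ with $c_1=c_2=0$ comes from the top cell, where $c_3$ detects it. Hence $\epsilon=9\epsilon'$.

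Consider $\Sigma_0(1+9\beta)$ on $S^4\times\CP^3$. By \eqref{Ct}, its fifth Chern number is
\[
-9\,(c_1^3-4c_1c_2+8c_3)(\Sigma_0)[\CP^3].
\]
Since $c_1(\Sigma_0)$ is even, this is divisible by $24$. Adding a class supported in the top cell makes it zero. We obtain a bundle $G_0$ of rank $4$ on $S^4\times\CP^3$ which is isomorphic to $\Sigma_0$ over the base point of $S^4$, and whose class on $S^4\times\CP^2$ is $\Sigma_0(1+9\beta)$. Let $G$ be the pull-back of $G_0$ over $F\times D^4$, and $\widehat\Sigma$ elsewhere. Then $[G|_P]=\Sigma(1+9\epsilon')=[V|_P]$, as required.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{B}]
The rank of $E_0$ is $8w$, and the case $w\ge2$ was settled above. So let $w=1$, let $M$ be spin, and let $M$ and $N$ be connected. This time we apply \eqref{W} over all of $M$.

Let $M'=M\cup_NM_2$ be the double of $M$, a closed spin manifold, and let $Q'$ be its bundle of oriented planes. Extend $W_-$ to $M'$ by the folding map. By \eqref{WW}, $W_+$ extends to a class on $M'$ that agrees with $W_-$ on $M_2$. We keep the same letters for the extensions and put
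\[
\mathcal V=\Sigma_+W_++\Sigma_-W_-\in K(Q').
\]
Extend $\nu$ to a covector field on $M'$ with nondegenerate zeros. Its projection to $\Lambda^\perp$ vanishes transversally along a closed oriented $10$-manifold $Z\subset Q'$ dual to $e$. The hypersurface $\iota(S)$ divides $Z$ into parts $Z_1$ and $Z_2$, lying over $M$ and $M_2$.

On $Z_1$ the class $\mathcal V$ is represented by the rank $4$ bundle $V$. On $Z_2$ it equals $(\Sigma_++\Sigma_-)W_-$, and it is again represented by a bundle of rank $4$. To see this, trivialize $W_-$ on small balls about the zeros of $\nu$. Represent $\Delta^+W_-$, relative to these balls, by a rank $4$ bundle $G$ on $M_2$ equal to $\Delta^+$ on them. Then use $\Sigma_+\oplus\Sigma_-$ over the balls and the pull-back of $G$ elsewhere, glued by \eqref{even}.

Comparing the two representatives along $S$ gives a stable isomorphism between $V_+$ and $\pi^*G$, whose difference class satisfies
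\[
\pm d[S]=\int_Zc_5(\mathcal V)=\int_{Q'}e\,c_5(\mathcal V).
\]
Put $l=c_1(L_+)-c_1(L_-)$. By \eqref{Ct}, after a translation of $t$, the terms of $C_t(\mathcal V)$ involving $u_+$ and $v_+$ are
\[
\bigl((t-l)^2-b^2\bigr)\bigl(u_+(2+4a^2t^{-2}+\cdots)+v_+(2t^{-1}+10a^2t^{-3}+\cdots)\bigr).
\]
Take the coefficient of $t^{-1}$, use $lv_\pm=0$, and add the symmetric terms. In rational cohomology this gives
\[
c_5(\mathcal V)=-8l(a^2u_+-b^2u_-)+(10a^2-2b^2)v_++(10b^2-2a^2)v_- .
\]
By \eqref{ea},
\[
\pm d[S]=\int_{M'}\bigl(-8l(u_++u_-)+12(v_+-v_-)\bigr).
\]
The class $l$ vanishes on $M_2$, and $u_++u_-$ is torsion on $M$ by Lemma \ref{chern}(ii). So the first term integrates to zero. Next, $\frac12\int v_\pm$ is an integer, being the index of the spin Dirac operator of $M'$ twisted by $\epsilon_\pm$. Thus $24$ divides $d[S]$. Since $S$ is connected, Lemma \ref{diff}(i) gives $V_+\cong\pi^*G$.
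\end{proof}

\begin{proof}[The Proof of Theorem \ref{Cc}]
We use two facts from \cite[\S\S18.5--18.6]{H}. First, operators with symbols in $S^0_{1/2,1/2}$ are bounded on Sobolev spaces, with norms controlled by finitely many symbol seminorms. Second, the product of such an operator with a classical one, in either order, has as symbol the product of the symbols, up to a term of order lower by $\frac12$. We write $\equiv$ for equality modulo compact operators.

Let $C$ be the Calder\'on projector \cite{Se}, \cite[\S20.1]{H}. It is classical, and its principal symbol is a projection $\Pi$ onto $V_+$. The map $D:H^1\to H^0$ has finite-dimensional cokernel, and $\gamma:\ker D\to CH^{1/2}$ is Fredholm. So \eqref{bvp} is Fredholm if and only if
\begin{equation}\label{BC}
B:CH^{1/2}(N,E_0)\to H^{1/2}(N,E_2)
\end{equation}
is Fredholm. Necessity now follows by Gong's intertwining argument. The operator $B$ commutes with smooth functions modulo compact operators. Hence, if \eqref{BC} is Fredholm, its polar part intertwines the Toeplitz extension of $C$ with a trivial extension, and $\p[D]=0$ by Remark \ref{crit}.

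For sufficiency, Theorems \ref{A} and \ref{B} let us assume that $n=6$ and that $V_+$ has rank $4$ and is stably isomorphic to $\pi^*E_2$. We work on one component of $N$. Choose a small ball $\Omega\subset S$ lying over a coordinate chart and in the cone $\xi_1>|\xi|/2$. The complement of $\Omega$ has the homotopy type of an $8$-complex, so $V_+\cong\pi^*E_2$ there. The obstruction to extending this isomorphism lies in $\pi_8(GL_4(\C))$.

We remove it by enlarging the scalars. Let $\mathcal A$ be the smooth rational rotation algebra of series $\sum a_{jk}X^jY^k$, $j,k\in\Z$, with rapidly decreasing coefficients and $YX=-XY$. It is the algebra of smooth sections of a bundle of $2\times2$ matrix algebras over a $2$-torus. Since $GL_8(\C)\to GL_{10}(\C)$ is $16$-connected, the map $\pi_8GL_4(\mathcal A)\to\pi_8GL_5(\mathcal A)$ is injective. But $\pi_8GL_5(\C)=0$, so the obstruction vanishes in $\pi_8GL_4(\mathcal A)$. We obtain a smooth invertible section $b$ of $\Hom(V_+,\pi^*E_2)\otimes\mathcal A$ whose coefficients $b_{jk}$, for $(j,k)\ne(0,0)$, are supported in $\Omega$.

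To quantize sections of this kind, put $\lambda=(1+\xi_1^2)^{1/4}$ and
\[
e_{jk}(x,\xi)=\exp\bigl(ijx_2\lambda+i\pi k\xi_2/\lambda\bigr).
\]
For bounded $x_2$ and $\xi_1>|\xi|/3$, these functions satisfy the $S^0_{1/2,1/2}$ estimates, with constants polynomial in $j,k$. For $a=\sum a_{jk}X^jY^k$ define
\[
\widehat a=\sum_{j,k}\Op(a_{jk}e_{jk}).
\]
The term $j=k=0$ is any classical operator with principal symbol $a_{00}$. The others are formed in the chart, with $a_{jk}$ extended homogeneously for large $\xi$ and with the kernel cut off to compact support. The series of symbols converges in $S^0_{1/2,1/2}$.

We claim that $\widehat a\,\widehat{a'}\equiv\widehat{aa'}$. Represent $X$ and $Y$ by unitaries on $L^2(\R^5)$ as follows: after Fourier transformation in $x_1$, $X$ multiplies by $e^{ix_2\lambda}$, and $Y$ replaces $x_2$ by $x_2+\pi/\lambda$. Then $YX=-XY$, and $X^jY^k$ has symbol $e_{jk}$.

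Let $f$ be a classical symbol of order zero supported in the cone over $\Omega$. Let $\phi(x_2)$ be a cutoff equal to $1$ on a sufficiently large interval. Let $g(\xi)$ be a classical cutoff supported in $\xi_1>|\xi|/3$ and equal to $1$ for large $\xi$ with $\xi_1\ge|\xi|/2$. Then
\[
X^jY^k\Op(f)\equiv\phi X^jY^k\Op(g)\Op(f)=\Op(\phi ge_{jk})\Op(f)\equiv\Op(fe_{jk}).
\]
For two such symbols it follows that
\begin{align*}
\Op(fe_{jk})\Op(f'e_{lm})&\equiv X^jY^k\Op(ff'e_{lm})\equiv X^jY^kX^lY^m\Op(ff')\\
&\equiv(-1)^{kl}\Op(ff'e_{j+l,k+m}).
\end{align*}
Products with the classical term are covered by the composition rule. Summing the norm-convergent series proves the claim on $L^2$. It holds on $H^{1/2}$ as well, because conjugation by a classical elliptic operator with scalar principal symbol changes $\widehat a$ only by a compact operator.

Finally, let $B$ be the quantization of $b\Pi$, and $B'$ that of $b^{-1}$ followed by the inclusion $V_+\subset\pi^*E_0$. The claim gives $BCB'\equiv1$ and $CB'BC\equiv C$. So \eqref{BC} is Fredholm.
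\end{proof}

\begin{ex}
Let $M$ be a ball of dimension $n\ge3$, and let $D$ be any first-order elliptic system on it. If $n$ is odd, $D$ has an elliptic boundary condition. If $n$ is even, the classes $W_\pm$ are integers, and their difference is, up to sign, the class of $p(x,\cdot)$ in $\pi_{n-1}(GL)=\Z$. By \eqref{WW} and Theorems \ref{A} and \ref{B}, $D$ has an elliptic boundary condition exactly when this integer is zero. No dimension has to be excluded.
\end{ex}

\end{document}
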